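\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\dm}{\mathcal{D}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}

\begin{document}
\title[Hyperuniformity of the hierarchical Coulomb gas]
{A short proof of hyperuniformity for the hierarchical Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coulomb gas, hierarchical model, hyperuniformity, log-concavity}
\subjclass[2020]{60K35, 82B05}

\begin{abstract}
A particle system is hyperuniform when its counts in large regions vary much
less than those of independent particles. Chatterjee proved this for the
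three-dimensional hierarchical Coulomb gas with $n$ particles, by showing that
the count in a regular region has variance $O(n^{2/3}\log n)$. We give a short,
self-contained proof of this theorem at all scales. The proof also removes the
logarithm, and the resulting bound is sharp. It rests on the fact that the
partition function of a dyadic cube is log-concave in the number of particles,
and it needs no estimate of the ground state energy. The same fact gives short
proofs of the matching lower bounds and of the corresponding results in other
dimensions.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Interacting gases}
Suppose that $n$ particles are confined to a box in $\rr^d$, and that a pair of
particles at $x$ and $y$ costs energy $w(x,y)$. In equilibrium at inverse
temperature $\beta>0$, their positions $X_1,\ldots,X_n$ have the joint density
\begin{equation}\label{density}
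\frac{1}{Z}\exp\biggl(-\beta\sum_{1\le i<j\le n}w(x_i,x_j)\biggr),
\end{equation}
where $Z$ makes the total mass one. For a Coulomb gas one takes
$w(x,y)=-\log|x-y|$ if $d=2$ and $w(x,y)=|x-y|^{2-d}$ if $d\ge3$, and usually
adds an external potential that represents a background of opposite charge. The
lecture notes~\cite{serfaty24} survey the mathematical theory.

\subsection{Hyperuniformity}
Write $N(U)$ for the number of particles in a region $U$. For independent
particles, $\var(N(U))$ has order $n$. A gas for which this variance is $o(n)$
is said to be hyperuniform. For Coulomb gases, physicists predict the order
$n^{(d-1)/d}$, as though only the particles next to the boundary of $U$
contributed~\cite{martinyalcin80, lebowitz83, jlm93}.

Hyperuniformity of the 2D Coulomb gas at every temperature is a theorem of
Lebl\'e~\cite{leble21}. In 3D, bounds for smooth linear statistics were obtained
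by Serfaty~\cite{serfaty23}, and by a different method by Cohen and
Hern\'andez~\cite{ch25}. Lachi\`eze-Rey~\cite{lr26} has transferred such bounds
to counts in balls, over a restricted range of radii and on average over the
center.

\subsection{The hierarchical Coulomb gas model}
Let $\dm_k$ be the partition of $[0,1)^3$ into $8^k$ half-open dyadic cubes of
side $2^{-k}$. For $x\ne y$, let $k(x,y)$ be the first $k$ for which $\dm_k$
separates $x$ from $y$. The 3D hierarchical Coulomb gas is the
gas~\eqref{density} on the unit cube with
\[
w(x,y)=2^{k(x,y)}.
\]
This model was introduced by Chatterjee~\cite{chatterjee19}, following Dyson's
idea~\cite{dyson69} of measuring distance along a tree.

We know of two proofs that this gas is hyperuniform. Both begin by bounding the
variance of the count in a dyadic cube. Chatterjee estimates the ground state
energy, deduces bounds on ratios of partition functions, and compares energy with
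entropy to get the bound $O(n^{2/3})$ for such a cube. Ganguly and
Sarkar~\cite{gs20} determine the ground states exactly and interpolate between
them and general configurations, which gives $O(\log^{12}n)$ in every dimension
$d\ge3$. In both papers a martingale argument then handles general regions. Large
deviations for the 2D model were studied by Nishry and Yakir~\cite{ny24}.

Our proof does not estimate the size of any partition function. The partition
function of a dyadic cube, as a sequence indexed by the number of particles, is a
Gaussian factor times the convolution of the partition functions of its
sub-cubes. It is therefore log-concave, by induction. The Gaussian factor then
forces the counts in two sibling cubes to differ by $O(1)$, and an orthogonal
expansion turns this into a variance bound for an arbitrary region.

Several of the ingredients are borrowed. The recursion for the partition function
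and the use of dyadic averages come from~\cite{chatterjee19}. Log-concavity is
carried up a tree by convolutions and products in Pemantle's work on negative
dependence~\cite[proof of Theorem~3.1]{pemantle00}. Log-concavity in the
particle positions was used by Brascamp and Lieb~\cite{bl75} for the 1D plasma.
The identity in Lemma~\ref{varlmm} is a version of Owen's variance formula for
scrambled nets~\cite{owen97}. Lemma~\ref{siblmm} may be viewed as a positive
temperature counterpart of the theorem in~\cite{gs20} that sibling counts in a
ground state differ by at most one.

\subsection{Results in 3D}
For a nonempty bounded open set $U\subseteq\rr^d$, let $\partial U_\epsilon$
denote the closed $\epsilon$-neighborhood of its boundary. As
in~\cite{chatterjee19}, we call $\partial U$ \emph{regular} if there is a finite
number $A(U)$ such that
\begin{equation}\label{regular}
\leb(\partial U_\epsilon)\le A(U)\epsilon
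\qquad\text{for } 0<\epsilon\le\diam(U),
\end{equation}
where $\leb$ is Lebesgue measure. Throughout, $n\ge1$ and $\beta>0$ are
arbitrary, and $C(\beta)$ stands for a constant determined by $\beta$.

\begin{thm}[Hyperuniformity at all scales in 3D]\label{mainthm}
For every nonempty open set $U\subseteq[0,1]^3$ with regular boundary,
\[
\ee(N(U))=\leb(U)n
\qquad\text{and}\qquad
\var(N(U))\le C(\beta)A(U)n^{2/3}.
\]
\end{thm}

This contains the main theorem of Chatterjee's
paper~\cite[Theorem~1.1]{chatterjee19}. It also contains the general form of that
theorem~\cite[Theorem~2.13]{chatterjee19}, which assumes $\diam(U)\ge n^{-1/3}$
and bounds the variance by
\[
C(\beta)A(U)n^{2/3}\log\bigl(4n^{1/3}\diam(U)\bigr)
+C(\beta)\leb(U)^{2/3}n^{2/3}.
\]
The removal of the logarithmic factors is listed as an open problem
in~\cite{gs20}.

The order $n^{2/3}$ cannot be improved. Say that a statistic $Y$ of the gas has
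\emph{fluctuations of order at least $n^\alpha$} if there are $c_1>0$ and $c_2<1$
such that, for all large $n$, we have $\pp(Y\in I)\le c_2$ for every interval $I$
of length at most $c_1n^\alpha$. For smooth boundaries, the next result
is~\cite[Theorem~1.2]{chatterjee19}.

\begin{thm}[Lower bound in 3D]\label{lowthm}
If $U\subseteq[0,1]^3$ is a nonempty open set and $\partial U$ is a closed $C^1$
surface, then $N(U)$ has fluctuations of order at least $n^{1/3}$.
\end{thm}

Because $U$ may depend on $n$ in Theorem~\ref{mainthm}, we can shrink it to the
scale of the spacing between particles. This
gives~\cite[Theorem~1.3]{chatterjee19}, again without the logarithm.

\begin{thm}[Microscopic hyperuniformity in 3D]\label{micthm}
Fix $x\in(0,1)^3$, $\lambda>0$, and a nonempty bounded open set
$U\subseteq\rr^3$ with regular boundary. Put $U_n=x+\lambda n^{-1/3}U$. For all
large $n$,
\[
\ee(N(U_n))=\lambda^3\leb(U)
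\qquad\text{and}\qquad
\var(N(U_n))\le C(\beta)A(U)\lambda^2.
\]
\end{thm}

Our last 3D result concerns the linear statistics $X(f):=\sum_{i=1}^nf(X_i)$. Its
upper bound was first proved in~\cite{gs20}, and its lower bound
in~\cite{chatterjee19}.

\begin{thm}[Linear statistics in 3D]\label{linthm}
If $f:[0,1]^3\to\rr$ is $L$-Lipschitz, then $\var(X(f))\le C(\beta)L^2n^{1/3}$.
If $f$ is linear and not constant, then $X(f)$ has fluctuations of order at least
$n^{1/6}$.
\end{thm}

\subsection{Results in other dimensions}
On $[0,1)^d$, define $k(x,y)$ in the same way. Take $w(x,y)=k(x,y)$ if $d\le2$,
as in~\cite{chatterjee19}, and $w(x,y)=2^{(d-2)k(x,y)}$ if $d\ge3$, which is the
model of~\cite{gs20} after rescaling $\beta$.

\begin{thm}[Upper bounds in all dimensions]\label{upthmd}
Let $U\subseteq[0,1]^d$ be a nonempty open set with regular boundary, and let
$f:[0,1]^d\to\rr$ be $L$-Lipschitz. Then $\ee(N(U))=\leb(U)n$, and
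\begin{align*}
\var(N(U))&\le C(d,\beta)A(U)\times
\begin{cases}
\log(2+n\diam(U))&\text{if } d=1,\\
n^{(d-1)/d}&\text{if } d\ge2,
\end{cases}\\
\var(X(f))&\le C(d,\beta)L^2\times
\begin{cases}
1&\text{if } d=1,\\
\log(n+1)&\text{if } d=2,\\
n^{(d-2)/d}&\text{if } d\ge3.
\end{cases}
\end{align*}
\end{thm}

\begin{thm}[Lower bound for $d\ge2$]\label{lowthmd}
Let $d\ge2$. If $U\subseteq[0,1]^d$ is a nonempty open set and $\partial U$ is a
closed $C^1$ hypersurface, then $N(U)$ has fluctuations of order at least
$n^{(d-1)/(2d)}$.
\end{thm}

Theorem~\ref{upthmd} improves the bounds for $N(U)$ in~\cite{chatterjee19, gs20},
and those for $X(f)$ when $d\le2$, by powers of a logarithm. For smooth
boundaries, Theorem~\ref{lowthmd} is proved in the same two papers.

\section{Proofs in 3D}\label{proofs}

\subsection{Notation}
The members of $\dm_k$ are the dyadic cubes of \emph{level} $k$. Each has eight
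\emph{children} of level $k+1$, and two distinct children of one cube are
\emph{siblings}.

Put $\gamma_0=2$ and $\gamma_j=2^j$ for $j\ge1$. Then $w(x,y)$ is the sum of
$\gamma_j$ over the levels $j$ at which $x$ and $y$ share a cube. The energy of a
configuration is therefore
\begin{equation}\label{energy}
H:=\sum_{i<i'}w(x_i,x_{i'})
=\sum_{j\ge0}\gamma_j\sum_{Q\in\dm_j}\binom{N(Q)}{2}.
\end{equation}
All we will use about the weights is that $\gamma_j\ge1$. For a dyadic cube $D$,
let $H_D$ be the sum of those terms on the right for which $Q\subseteq D$. It
depends only on the particles in $D$.

A \emph{shuffle} at a dyadic cube $Q$ is a map that permutes the children of $Q$
by translations and fixes every point outside $Q$. It preserves Lebesgue measure
and permutes each $\dm_k$, so it preserves the law of the gas. Compositions of
shuffles act transitively on the cubes of a given level, and also on the ordered
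pairs of siblings of that level. Hence $\ee(N(D))=8^{-k}n$ for $D\in\dm_k$, and
\[
\sigma_k^2:=\ee\bigl((N(D)-N(D'))^2\bigr)
\]
is the same for all siblings $D,D'\in\dm_k$.

For a bounded Borel function $f$ on the unit cube, let $f(D)$ be its average over
$D$, and let $f_k$ be the function equal to $f(D)$ on each $D\in\dm_k$. We write
$\|\cdot\|$ for the norm of $L^2([0,1)^3)$. The maps $f\mapsto f_k$ are
orthogonal projections onto increasing subspaces, so
\begin{equation}\label{proj}
\|f_k-f_{k-1}\|\le\|f-f_{k-1}\|\le\|f\|,
\qquad
\sum_{k\ge1}\|f_k-f_{k-1}\|^2\le\|f\|^2.
\end{equation}

\subsection{Preliminary calculations}
A sequence $(a_m)_{m\ge0}$ of positive numbers is \emph{log-concave} if
$a_{m+1}/a_m$ is non-increasing in $m$. Termwise products and positive termwise
limits of such sequences are clearly log-concave. The same holds for
convolutions. This is classical~\cite{menon69, hoggar74}, and we recall the
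standard proof (see~\cite{stanley89}).

\begin{lmm}\label{convlmm}
If $a$ and $b$ are log-concave, then so is their convolution $g=a*b$, given by
$g_m=\sum_{i=0}^ma_ib_{m-i}$.
\end{lmm}
\begin{proof}
Set $a_i=b_i=0$ for $i<0$. Then $a_ia_{j-1}\ge a_{i-1}a_j$ for all integers
$i<j$, and likewise for $b$. By the Cauchy--Binet formula,
$g_m^2-g_{m-1}g_{m+1}$ equals
\[
\sum_{0\le i<j\le m+1}(a_ia_{j-1}-a_{i-1}a_j)
(b_{m+1-j}b_{m-i}-b_{m-j}b_{m+1-i}),
\]
and both factors in each term are nonnegative.
\end{proof}

\subsection{Log-concavity of the partition function}
For $D\in\dm_k$ and $m\ge0$, let
\[
z_k(m):=\frac1{m!}\int_{D^m}e^{-\beta H_D(x_1,\ldots,x_m)}\,dx_1\cdots dx_m,
\]
with $z_k(0)=1$. By translation, this does not depend on the choice of $D$. It is
positive, since $H_D$ is finite when the points are distinct.

\begin{lmm}\label{zlmm}
For all integers $k\ge0$ and $a\ge b\ge0$,
\[
z_k(a+1)z_k(b)\le e^{-\beta(a-b)}z_k(a)z_k(b+1).
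\]
\end{lmm}
\begin{proof}
If $D\in\dm_k$ has children $D_1,\ldots,D_8$ and holds $m$ particles, then
$H_D=\gamma_k\binom m2+\sum_iH_{D_i}$. There are $m!/(m_1!\cdots m_8!)$ ways to
assign the particles to the children so that $D_i$ receives $m_i$ of them. Thus
\begin{equation}\label{recursion}
z_k(m)=e^{-\beta\gamma_k\binom m2}\,z_{k+1}^{*8}(m),
\end{equation}
where $*8$ denotes the eighth convolution power.

Fix $l$, and for the moment replace $\gamma_j$ by $0$ for all $j\ge l$. Then
$z_l(m)=8^{-lm}/m!$ is log-concave. The factor $e^{-\beta\gamma_k\binom m2}$ is
log-concave too, so \eqref{recursion} and Lemma~\ref{convlmm} show in turn that
$z_{l-1},\ldots,z_0$ are log-concave. Letting $l\to\infty$ and using dominated
convergence, we see that every $z_k$ is log-concave for the original weights.

In particular $g:=z_{k+1}^{*8}$ is log-concave. By \eqref{recursion},
\[
\frac{z_k(a+1)}{z_k(a)}
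=e^{-\beta\gamma_ka}\,\frac{g(a+1)}{g(a)}
\le e^{-\beta\gamma_ka}\,\frac{g(b+1)}{g(b)}
=e^{-\beta\gamma_k(a-b)}\,\frac{z_k(b+1)}{z_k(b)},
\]
and the lemma follows because $\gamma_k\ge1$.
\end{proof}

\subsection{Proofs of the upper bounds}
We first translate Lemma~\ref{zlmm} into a statement about two sibling cubes.
Define
\[
K=K(\beta):=4+\sum_{t\ge3}t^2e^{-\beta(t-1)}.
\]

\begin{lmm}\label{siblmm}
Let $D,D'\in\dm_k$ be siblings, and let $p(a,b)$ be the probability that $N(D)=a$
and $N(D')=b$. Then
\begin{equation}\label{balance}
p(a+1,b)\le e^{-\beta(a-b)}p(a,b+1)\qquad\text{for } a\ge b\ge0.
\end{equation}
Consequently, $\sigma_k^2\le2K\min\{1,8^{-k}n\}$.
\end{lmm}
\begin{proof}
A dyadic cube that is contained in neither $D$ nor $D'$ either contains
$D\cup D'$ or is disjoint from it. So $H-H_D-H_{D'}$ depends only on
$N(D)+N(D')$ and on the particles outside $D\cup D'$. Choosing which particles go
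to $D$ and to $D'$, and then integrating, we get
\[
p(a,b)=z_k(a)z_k(b)\,r(a+b)
\]
for some function $r\ge0$, which vanishes beyond $n$. Now \eqref{balance} follows
from Lemma~\ref{zlmm}.

Let $S=N(D)-N(D')$ and $t\ge3$. Put $a=b+t-1$ in \eqref{balance} and sum over
$b\ge0$. Since $S$ and $-S$ have the same law, this gives
\[
\pp(|S|=t)\le e^{-\beta(t-1)}\pp(|S|=t-2)\le e^{-\beta(t-1)}\pp(S\ne0).
\]
The values $|S|=1,2$ contribute at most $4\pp(S\ne0)$ to $\ee(S^2)$, so
$\sigma_k^2\le K\pp(S\ne0)$. This probability is at most $1$, and it is also at
most $\ee(N(D)+N(D'))=2\cdot8^{-k}n$.
\end{proof}

By symmetry alone, the numbers $\sigma_k$ determine the variance of every linear
statistic.

\begin{lmm}\label{varlmm}
For every bounded Borel function $f$, we have $\ee(X(f))=n\int f$ and
\[
\var(X(f))=\frac12\sum_{k\ge1}8^k\sigma_k^2\,\|f_k-f_{k-1}\|^2
\le K\sum_{k\ge1}\min\{8^k,n\}\,\|f_k-f_{k-1}\|^2.
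\]
\end{lmm}
\begin{proof}
For $Q\in\dm_{k-1}$ with children $D_1,\ldots,D_8$, put
\[
a_i:=f(D_i)-f(Q),\qquad Y_Q:=\sum_{i=1}^8a_iN(D_i).
\]
Then $X(f_k)-X(f_{k-1})=\sum_{Q\in\dm_{k-1}}Y_Q$. Since $\sum_ia_i=0$, the
average of $Y_Q$ over the shuffles at $Q$ is zero, so $\ee(Y_Q)=0$. Now let
$Q'\ne Q$ be a dyadic cube at least as large as $Q$. Each child of $Q'$ contains
$Q$ or is disjoint from it, so these shuffles leave $Y_{Q'}$ unchanged, and
$\ee(Y_QY_{Q'})=0$. Thus the variables $Y_Q$ are centered and orthogonal.

Using $\sum_ia_i=0$ twice more,
\[
\ee(Y_Q^2)=-\frac12\sum_{i\ne j}a_ia_j\,\ee\bigl((N(D_i)-N(D_j))^2\bigr)
=\frac{\sigma_k^2}{2}\sum_ia_i^2.
\]
The sum of $\sum_ia_i^2$ over all $Q\in\dm_{k-1}$ is $8^k\|f_k-f_{k-1}\|^2$.
Hence $X(f_l)$ has mean $X(f_0)=n\int f$, and its variance is the sum of the
first $l$ terms of the stated series. By Lebesgue's differentiation theorem,
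$f_l\to f$ almost everywhere, so $X(f_l)\to X(f)$ boundedly and almost surely.
This proves the two identities. The inequality follows from Lemma~\ref{siblmm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $f$ be the indicator function of $U$. We claim that for every $k\ge0$,
\begin{equation}\label{approx}
\|f-f_k\|^2\le A(U)\min\{\sqrt3\cdot2^{-k},\,\diam(U)\}.
\end{equation}
Denote the minimum by $\epsilon$. If $\epsilon=\sqrt3\cdot2^{-k}$, note that
$|f-f_k|\le1$, that $f=f_k$ on each cube of $\dm_k$ that misses $\partial U$, and
that the other cubes lie in $\partial U_\epsilon$. If $\epsilon=\diam(U)$, note
that $\|f-f_k\|^2\le\|f\|^2=\leb(U)$ and $U\subseteq\partial U_\epsilon$. In both
cases $\|f-f_k\|^2\le\leb(\partial U_\epsilon)$, so \eqref{regular} gives the
claim.

By Lemma~\ref{varlmm}, \eqref{proj} and \eqref{approx}, we have
$\ee(N(U))=\leb(U)n$ and
\[
\var(N(U))\le2\sqrt3\,KA(U)\sum_{k\ge1}\min\{4^k,2^{-k}n\}
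\le12KA(U)n^{2/3}.
\]
In the last step we split the sum at $2^k=n^{1/3}$ into two geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{micthm}]
For large $n$, the set $U_n$ lies in the unit cube. Its volume is
$\lambda^3n^{-1}\leb(U)$, and it satisfies \eqref{regular} with
$A(U_n)=\lambda^2n^{-2/3}A(U)$. Apply Theorem~\ref{mainthm}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{linthm}]
Here $|f-f_k|\le\sqrt3L2^{-k}$, so Lemma~\ref{varlmm} and \eqref{proj} give
\[
\var(X(f))\le12KL^2\sum_{k\ge1}\min\{2^k,4^{-k}n\}\le40KL^2n^{1/3}.\qedhere
\]
\end{proof}

\subsection{Proofs of the lower bounds}
Following~\cite{chatterjee19}, we get the lower bounds by applying the
Berry--Esseen theorem to the particles that are alone in their cubes. The
inequality~\eqref{balance} shows quickly that there are many such particles.

\begin{lmm}\label{alonelmm}
There is a number $q>0$, determined by $\beta$, with the following property. For
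every $n$ there is a level $k$ such that $8^k\ge n$ and $\pp(N(D)=1)\ge q$ for
all $D\in\dm_k$.
\end{lmm}
\begin{proof}
For $D\in\dm_k$, let $u_k=\pp(N(D)\ge1)$ and $v_k=\pp(N(D)=1)$. Taking $b=0$ in
\eqref{balance} and summing over $a\ge0$, we find that
\[
\pp(N(D)\ge1,\,N(D')=0)\le v_k
\]
for siblings $D,D'\in\dm_k$. Now $u_{k-1}-u_k$ is the probability that $D'$ is
empty while one of its seven siblings is not. Therefore $u_{k-1}-u_k\le7v_k$.

Choose $j\ge0$ so that $\mu:=8^{-j}n$ belongs to $(1/8,1]$. For $D\in\dm_j$,
Lemma~\ref{varlmm} and \eqref{proj} give $\var(N(D))\le Kn\leb(D)=K\mu$. By the
Cauchy--Schwarz inequality,
\[
u_j\ge\frac{\mu^2}{K\mu+\mu^2}\ge\frac1{8K+1}=:\delta.
\]
Let $l$ be the least integer with $8^{-l}\le\delta/2$. By Markov's inequality,
$u_{j+l}\le\delta/2$. Hence
\[
7(v_{j+1}+\cdots+v_{j+l})\ge u_j-u_{j+l}\ge\delta/2,
\]
and we may take $q=\delta/(14l)$.
\end{proof}

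We use the Berry--Esseen theorem~\cite[Section~XVI.5]{feller71} in the following
form. There is a universal constant $C_0$ such that if $\xi_1,\ldots,\xi_m$ are
independent, $|\xi_i|\le M$, and $T:=\sum_i\var(\xi_i)>0$, then
\begin{equation}\label{berry}
\pp(\xi_1+\cdots+\xi_m\in I)\le\frac{|I|+C_0M}{\sqrt T}
\end{equation}
for every interval $I$ of length $|I|$.

\begin{lmm}\label{antilmm}
Let $f$ be a bounded Borel function. Let $s(D)$ be the variance of $f$ at a
uniform random point of $D$, and put $W_k:=\sum_{D\in\dm_k}s(D)$. Suppose that
there are $c,\alpha>0$ such that $W_k\ge c\,8^{\alpha k}$ for all large $k$. Then
$X(f)$ has fluctuations of order at least $n^{\alpha/2}$.
\end{lmm}
\begin{proof}
Take $k$ from Lemma~\ref{alonelmm}, so that $W_k\ge cn^\alpha$ if $n$ is large.
Let $\mg$ be the $\sigma$-algebra that records which cube of $\dm_k$ contains
each particle, and the positions of those particles that are not alone in their
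cubes. Moving a lone particle within its cube does not change \eqref{energy}. So,
given $\mg$, the lone particles are independent and uniform in their cubes. Thus
$X(f)$ is conditionally a constant plus a sum of independent variables, each
bounded by $\sup|f|$, with total variance
\[
T=\sum_{D\in\dm_k}s(D)1_{\{N(D)=1\}}.
\]
Since $T\le W_k$ and $\ee(T)\ge qW_k$, the event $\{T\ge qW_k/2\}$ has
probability at least $q/2$. On this event, \eqref{berry} gives
\[
\pp(X(f)\in I\mid\mg)\le\frac{|I|+C_0\sup|f|}{\sqrt{qcn^\alpha/2}}\le\frac12,
\]
provided that $|I|\le\frac14\sqrt{qcn^\alpha/2}$ and $n$ is large. For such
intervals, $\pp(X(f)\in I)\le1-q/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowthm}]
As in~\cite{chatterjee19}, we work near a point that maximizes $x_1+x_2+x_3$ over
the closure of $U$. This point lies on $\partial U$, and the tangent plane there
is orthogonal to $(1,1,1)$. So there is an open box $B\times J$ around it, with
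$B\subseteq\rr^2$, in which $\partial U$ is the graph of a $C^1$ function
$\phi:B\to J$ whose partial derivatives are at most $-1/2$. By maximality, the
part of $U$ in this box is the region below the graph. The graph lies in
$(0,1)^3$, because $B$ is open and $\phi$ has no local extrema.

Fix a closed square $B'\subseteq B$, let $k$ be large, and put $h=2^{-k}$. Then
$B'$ contains at least $c4^k$ dyadic squares of side $h$, where $c>0$ does not
depend on $k$. For each of them, with center $y$, let $D\in\dm_k$ be the cube
containing $(y,\phi(y))$. These cubes are distinct and lie in $B\times J$.

Consider the sub-cube of $D$ of side $h/8$ at the corner where all coordinates
are smallest. A point $x$ of this sub-cube has $x_i\le y_i-3h/8$ for $i=1,2$, so
\begin{equation}\label{corner}
\phi(x_1,x_2)\ge\phi(y)+\frac{3h}{16}>\phi(y)+\frac h8\ge x_3.
\end{equation}
This sub-cube is therefore contained in $U$. In the same way, the sub-cube at the
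opposite corner is disjoint from $U$. For the indicator function of $U$, it
follows that $s(D)\ge8^{-3}(1-8^{-3})$. Hence Lemma~\ref{antilmm} applies with
$\alpha=2/3$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{linthm}]
If $f$ is linear, then $s(D)=|\nabla f|^24^{-k}/12$ for all $D\in\dm_k$. Thus
$W_k=|\nabla f|^22^k/12$, and Lemma~\ref{antilmm} applies with $\alpha=1/3$.
\end{proof}

\section{Proofs in other dimensions}

\subsection{Notation}
A cube now has $2^d$ children, and a cube of level $k$ has diameter
$\sqrt d\,2^{-k}$. The formula~\eqref{energy} holds with $\gamma_j=1$ if $d\le2$.
If $d\ge3$, it holds with $\gamma_0=2^{d-2}$ and
$\gamma_j=(2^{d-2}-1)2^{(d-2)j}$ for $j\ge1$. In all cases $\gamma_j\ge1$. The
lemmas of Section~\ref{proofs} involve the dimension only through the number of
children. Their statements and proofs therefore remain valid with $2^d$ children
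in place of eight, and $2^d-1$ siblings in place of seven.

\subsection{Proofs of the upper bounds}
\begin{proof}[Proof of Theorem \ref{upthmd}]
The mean is given by Lemma~\ref{varlmm}. The bound~\eqref{approx} holds with
$\sqrt d$ in place of $\sqrt3$, and an $L$-Lipschitz function satisfies
$|f-f_k|\le\sqrt dL2^{-k}$. Writing $\rho=\diam(U)$, we get from
Lemma~\ref{varlmm} and \eqref{proj} that
\begin{align*}
\var(N(U))&\le2\sqrt d\,KA(U)\sum_{k\ge1}\min\{2^{dk},n\}\min\{2^{-k},\rho\},\\
\var(X(f))&\le4dKL^2\sum_{k\ge1}\min\{2^{dk},n\}\,4^{-k}.
\end{align*}
Splitting the sums at $2^{dk}=n$ gives all the stated bounds except the one for
$N(U)$ when $d=1$. In that case the $k$th term is at most
$\min\{2^k\rho,1,2^{-k}n\}$. The terms with $2^k<1/\rho$ add up to at most $2$,
and so do the terms with $2^k>n$. At most $1+\log_2(2+n\rho)$ terms remain, and
each is at most $1$.
\end{proof}

\subsection{Proof of the lower bound}
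\begin{proof}[Proof of Theorem \ref{lowthmd}]
Repeat the proof of Theorem~\ref{lowthm} near a maximizer of $x_1+\cdots+x_d$,
with $B\subseteq\rr^{d-1}$. The inequality~\eqref{corner} needs only one
horizontal coordinate, so it holds for every $d\ge2$. For large $k$ we obtain at
least $c2^{(d-1)k}$ cubes $D\in\dm_k$ with $s(D)\ge8^{-d}(1-8^{-d})$. Hence $W_k$
is at least a positive constant times $(2^d)^{\alpha k}$ with $\alpha=(d-1)/d$,
and Lemma~\ref{antilmm} finishes the proof.
\end{proof}

\end{document}
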